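\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{mathtools,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\cd}{cd}

\begin{document}
\title{Off-diagonal freeness of cyclotomic Lie algebras of even level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The depth one elements of the depth-graded motivic Lie algebra of $\mathbb{G}_m\setminus\mu_N$ generate a Lie algebra which is free when $N>1$ is a power of $2$ or $3$, but not in general. We prove that for every even $N$, the part of this Lie algebra in which the weight exceeds the depth is free. For any $N\geq2$, we show that this part has cohomological dimension less than the smallest prime factor of $N$, and that the whole Lie algebra has finite cohomological dimension. We do not determine the levels at which the whole Lie algebra is free.
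\end{abstract}

\maketitle

\section{Introduction}

Multiple zeta values of level $N$ are the numbers
\[
\sum_{0<m_1<\cdots<m_d}\frac{\varepsilon_1^{m_1}\cdots\varepsilon_d^{m_d}}{m_1^{k_1}\cdots m_d^{k_d}}\qquad(k_i\in\mathbb{Z}_{\geq1},\ \varepsilon_i\in\mu_N,\ (k_d,\varepsilon_d)\neq(1,1)).
\]
Their motivic relations are governed by the action of a free Lie algebra on the fundamental group of $\mathbb{G}_m\setminus\mu_N$ \cite{DG}. It is an open problem to describe the image of this action for general $N$. The usual approach goes through the following explicit Lie algebra.

Put $G\coloneqq\mathbb{Z}/N\mathbb{Z}$. Let $L$ be the free Lie algebra over $\mathbb{Q}$ on the letters $e_{g,n}$ ($g\in G$, $n\geq0$), where $e_{g,n}$ has weight $n+1$ and depth $1$. We write $e_g=e_{g,0}$. Define a derivation $\partial$ and automorphisms $t_h$ ($h\in G$) of $L$ by
\[
\partial(e_{g,n})=e_{g,n+1},\qquad t_h(e_{g,n})=e_{g+h,n}.
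\]
For $\psi\in L$, let $D_\psi$ be the derivation which commutes with $\partial$ and satisfies $D_\psi(e_g)=[e_g,t_g\psi]$. The \emph{Ihara bracket} is
\[
\{\psi,\chi\}\coloneqq D_\psi(\chi)-D_\chi(\psi)+[\psi,\chi].
\]
For $k\geq1$, let $V_k$ be the space of the elements $\sum_{g\in G}\varphi(g)e_{g,k-1}$, where $\varphi:G\to\mathbb{Q}$ satisfies
\begin{equation}
\varphi(-g)=(-1)^{k-1}\varphi(g),\qquad\varphi(h)=d^{k-1}\sum_{dg=h}\varphi(g)\quad(d\mid N,\ d>0,\ h\in dG).\label{eq:V}
\end{equation}
When $k=1$, we impose the second condition only for $h\neq0$ and require $\varphi(0)=0$. Let $\mathfrak{a}_N$ be the Lie algebra generated by $V_1,V_2,\dots$ under the Ihara bracket.

The spaces $V_k$ consist of the depth one terms of the motivic generators \cite[\S6]{DG}. Thus $\mathfrak{a}_N$ is the subalgebra of the depth-graded motivic Lie algebra generated in depth one, and the motivic action is faithful whenever $\mathfrak{a}_N$ is free. Our proofs use only the definition above.

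\begin{thm}[Deligne \cite{Deligne} for $N=2,3,4,8$, Hirose \cite{Hirose}]
If $N>1$ is a power of $2$ or $3$, then $\mathfrak{a}_N$ is free.
\end{thm}

\begin{rem}
The Lie algebra $\mathfrak{a}_N$ is not free if $N=1$, by the relations of Ihara and Takao \cite{Ihara}, nor if $N\geq5$ is a prime, by Goncharov \cite{Goncharov}. Goncharov's work relates small depths to the cohomology of modular varieties. For $N=1$, Brown \cite{Brown} conjectured that the homology of the depth-graded motivic Lie algebra vanishes in degrees at least $3$.
\end{rem}

Our main theorem holds in all depths and at all levels $N\geq2$. Since $\mathfrak{a}_N$ is graded by weight and depth, we have
\[
\mathfrak{a}_N=\mathfrak{a}_N^+\rtimes\mathfrak{d}_N,
\]
where the \emph{diagonal part} $\mathfrak{d}_N$ is the sum of the components whose weight equals the depth, and the \emph{off-diagonal part} $\mathfrak{a}_N^+$ is the sum of the others. Equivalently, $\mathfrak{d}_N$ is the subalgebra generated by $V_1$, and $\mathfrak{a}_N^+$ is the ideal generated by $V_2,V_3,\dots$. We write $\cd$ for the cohomological dimension.

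\begin{thm}[Main theorem]\label{thm:main}
If $N$ is even, then $\mathfrak{a}_N^+$ is a free Lie algebra. More generally, if $N=p_1\cdots p_m\geq2$ with primes $p_1\leq\cdots\leq p_m$, then
\[
\cd\mathfrak{a}_N^+\leq p_1-1,\qquad\cd\mathfrak{a}_N\leq(p_1-1)+\sum_{i=1}^m(p_i-1).
\]
\end{thm}

\begin{example}
The theorem applies at even levels where $\mathfrak{a}_N$ is not free. Let $N=34$ and identify $H=2G$ with $\mathbb{Z}/17\mathbb{Z}$. Put
\[
\sigma=\sum_{h\in H}e_h,\qquad\chi=\sum_{h\in H}\Bigl(\frac{h}{17}\Bigr)e_h.
\]
Since $-1$ and $2$ are squares modulo $17$, both $\sigma-e_0$ and $\chi$ lie in $V_1$. We have $\{e_0,\chi\}=0$ and $D_\sigma(\chi)=[\chi,\sigma]$, and hence
\[
\{\sigma-e_0,\chi\}=-D_\chi(\sigma)=-\sum_{h,h'\in H}\Bigl(\frac{h'-h}{17}\Bigr)[e_h,e_{h'}]=0.
\]
Thus $\mathfrak{a}_{34}$ has a relation of weight two, whereas $\mathfrak{a}_{34}^+$ is free.
\end{example}

At even levels, the theorem expresses the homology of $\mathfrak{a}_N$ through that of the diagonal part.

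\begin{cor}\label{cor:homology}
Let $N$ be even and put $M\coloneqq\mathfrak{a}_N^+/\{\mathfrak{a}_N^+,\mathfrak{a}_N^+\}$. Then
\[
H_i(\mathfrak{a}_N,\mathbb{Q})\cong H_i(\mathfrak{d}_N,\mathbb{Q})\oplus H_{i-1}(\mathfrak{d}_N,M)\qquad(i\geq1).
\]
In particular, $\mathfrak{a}_N$ is free if and only if $\mathfrak{d}_N$ is a free Lie algebra and $M$ is a free $U(\mathfrak{d}_N)$-module.
\end{cor}

\begin{rem}
These results are only a partial solution of the problem stated at the beginning. We do not decide when the two conditions in Corollary \ref{cor:homology} hold, even for $N=2^a3^b$, and so we obtain no new level at which the action is faithful. Nor do we treat possible generators of higher depth in the depth-graded motivic Lie algebra.
\end{rem}

We deduce the main theorem from a statement in characteristic $p$. Say that a Lie algebra $\mathfrak{l}$ over a field has \emph{free length at most $m$} if there is a chain of ideals
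\[
\mathfrak{l}=\mathfrak{l}_0\supset\mathfrak{l}_1\supset\cdots\supset\mathfrak{l}_m=0
\]
whose successive quotients are free Lie algebras. Let $L_{\mathbb{Z}}\subset L$ be the free Lie ring on the letters $e_{g,n}$, and put $\mathfrak{a}_{N,\mathbb{Z}}^+\coloneqq\mathfrak{a}_N^+\cap L_{\mathbb{Z}}$.

\begin{thm}\label{thm:length}
For every prime $p\mid N$, the Lie algebra $\mathfrak{a}_{N,\mathbb{Z}}^+\otimes\mathbb{F}_p$ has free length at most $p-1$. The Lie algebra $\mathfrak{d}_N$ has free length at most $\sum_{i=1}^m(p_i-1)$.
\end{thm}

The proof draws on three known ideas. Reducing the distribution relation modulo $p$ is the method of \cite{Deligne}. The decomposition of a braid Lie algebra into free Lie algebras goes back to Kohno \cite{Kohno}, and cyclotomic braid Lie algebras appear in Enriquez \cite{Enriquez}. Deducing freeness over $\mathbb{Q}$ from the Shirshov--Witt theorem over $\mathbb{F}_2$ is an argument used by Willwacher \cite{Willwacher} for the Grothendieck--Teichm\"uller Lie algebra.

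\section{Proof that Theorem \ref{thm:length} implies Theorem \ref{thm:main} and Corollary \ref{cor:homology}}

We use the following standard facts on Lie algebras over a field $K$.
\begin{enumerate}
\item[(a)] Every subalgebra of a free Lie algebra is free (the Shirshov--Witt theorem, \cite[Theorem 2.5]{Reutenauer}). Hence free length at most $m$ is inherited by subalgebras.
\item[(b)] A free Lie algebra has cohomological dimension at most $1$. For an ideal $\mathfrak{n}\subset\mathfrak{l}$, the Hochschild--Serre spectral sequence gives $\cd\mathfrak{l}\leq\cd\mathfrak{n}+\cd(\mathfrak{l}/\mathfrak{n})$ (see \cite[Chapter 7]{Weibel}). Hence free length at most $m$ implies $\cd\leq m$.
\item[(c)] If $\mathfrak{l}$ is positively graded and $H_{m+1}(\mathfrak{l},K)=0$, then the minimal free resolution of $K$ has length at most $m$, so $\cd\mathfrak{l}\leq m$. If moreover $m=1$, then $\mathfrak{l}$ is free, because $H_2(\mathfrak{l},K)$ is the space of relations in a minimal presentation.
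\end{enumerate}

Assume Theorem \ref{thm:length} and put $p=p_1$. In each weight, the Chevalley--Eilenberg complex of $\mathfrak{a}_{N,\mathbb{Z}}^+$ consists of free abelian groups of finite rank. The rank of an integer matrix does not increase on reduction modulo $p$. Therefore, in each weight $k$, we have
\[
\dim_{\mathbb{Q}}H_p(\mathfrak{a}_N^+,\mathbb{Q})_k\leq\dim_{\mathbb{F}_p}H_p(\mathfrak{a}_{N,\mathbb{Z}}^+\otimes\mathbb{F}_p,\mathbb{F}_p)_k=0\qquad(\text{by (b)}).
\]
By (c), we obtain $\cd\mathfrak{a}_N^+\leq p-1$, and $\mathfrak{a}_N^+$ is free if $p=2$. The bound for $\cd\mathfrak{a}_N$ follows from (b). This proves Theorem \ref{thm:main}.

Now let $N$ be even. Since $\mathfrak{a}_N^+$ is free, the spectral sequence for $\mathfrak{a}_N^+\subset\mathfrak{a}_N$ has only the two rows $H_*(\mathfrak{d}_N,\mathbb{Q})$ and $H_*(\mathfrak{d}_N,M)$. The weight equals the depth on the first row and exceeds it on the second, so all differentials vanish. This gives the isomorphism in Corollary \ref{cor:homology}. Its last assertion follows from the case $i=2$, since a positively graded module $M$ is free if and only if $H_1(\mathfrak{d}_N,M)=0$.

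\section{Equivariant families}

From now on, fix a prime $p\mid N$ and put $H\coloneqq pG$. The \emph{class} of $g\in G$ is the integer $j\in\{0,\dots,p-1\}$ such that $g\in j+H$. Let $L_H\subset L$ be the free Lie algebra on the letters of class $0$, and let $\res:L\to L_H$ be the projection which kills the other letters. The subspace $L_H$ is closed under the Ihara bracket, and is the analogue of $L$ at level $N/p$. Moreover $\res\circ D_\psi=D_{\res\psi}\circ\res$, as we see on the letters. Thus $\res$ preserves the Ihara bracket.

For a commutative ring $R$, put $L_R\coloneqq L_{\mathbb{Z}}\otimes R$ and
\[
\mathcal{T}_R\coloneqq\{\Psi=(\psi_g)_{g\in G}\in(L_R)^G\mid\psi_{g+h}=t_h\psi_g\text{ for all }g\in G,\ h\in H\}.
\]
For $\Psi\in\mathcal{T}_R$, let $D_\Psi$ be the derivation of $L_R$ which commutes with $\partial$ and satisfies $D_\Psi(e_g)=[e_g,\psi_g]$. It commutes with $t_h$ for $h\in H$. Hence we can define a bracket on $\mathcal{T}_R$ by
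\begin{equation}
\{\Psi,\Psi'\}_g\coloneqq D_\Psi(\psi'_g)-D_{\Psi'}(\psi_g)+[\psi_g,\psi'_g].\label{eq:bracket}
\end{equation}
Evaluation on the $e_g$ shows that $[D_\Psi,D_{\Psi'}]=D_{\{\Psi,\Psi'\}}$. Thus $\Psi\mapsto(\Psi,D_\Psi)$ identifies $\mathcal{T}_R$ with a Lie subalgebra of $(L_R)^G\rtimes\operatorname{Der}(L_R)$. The map
\[
L_R\to\mathcal{T}_R,\qquad\psi\mapsto\psi^\sharp\coloneqq(t_g\psi)_{g\in G}
\]
is injective and takes the Ihara bracket to (\ref{eq:bracket}).

For $1\leq j\leq p-1$, let $F_{j,R}\subset L_R$ be the free Lie algebra on the letters of class less than $j$, with its ordinary bracket. Define a Lie algebra homomorphism $\iota_j:F_{j,R}\to\mathcal{T}_R$ by
\[
\iota_j(e_{b,n})_g=\begin{cases}
e_{g+b-j,n} & g\in j+H,\\
(-1)^ne_{g+j-b,n} & g\in b+H,\\
0 & \text{otherwise}.
\end{cases}
\]
Define a linear map $r_j:\mathcal{T}_R\to F_{j,R}$ by letting $r_j(\Psi)$ be the result of killing in $\psi_j$ all letters of class at least $j$. We also put $r_0(\Psi)\coloneqq\res(\psi_0)$. All these maps are compatible with change of the ring $R$.

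\begin{lem}\label{lem:split}
For $0\leq i\leq p-1$ and $1\leq j\leq p-1$, the map $r_i\circ\iota_j$ is the identity if $i=j$ and zero otherwise. For $\chi\in L_H$, we have $r_0(\chi^\sharp)=\chi$ and $r_j(\chi^\sharp)=0$.
\end{lem}

\begin{proof}
Let $J\subset L_R$ be the ideal generated by the letters of class $j$. Consider the families $\Psi\in\mathcal{T}_R$ such that $\psi_g\in J$ when $g$ has class less than $j$, and $\psi_g=0$ when $g$ has class greater than $j$. Each of them satisfies $D_\Psi(L_R)\subset J$. By (\ref{eq:bracket}), they form a Lie subalgebra on which
\[
\{\Psi,\Psi'\}_j\equiv[\psi_j,\psi'_j]\pmod J.
\]
On this subalgebra, $r_j$ is therefore a homomorphism, and $r_i$ vanishes for $i\neq j$. The subalgebra contains every $\iota_j(e_{b,n})$, and $r_j(\iota_j(e_{b,n}))=e_{b,n}$. This proves the first assertion. The second holds because $t_j\chi$ involves only letters of class $j$.
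\end{proof}

\section{Proof of Theorem \ref{thm:length} assuming three propositions}\label{sec:overview}

Put
\[
\mathfrak{k}_R\coloneqq\bigoplus_{j=1}^{p-1}\iota_j(F_{j,R})\subset\mathcal{T}_R,
\]
where the sum is direct by Lemma \ref{lem:split}. Let $\mathfrak{s}(G)\subset L$ be the Lie algebra generated under the Ihara bracket by
\[
e_{g,n}+(-1)^ne_{-g,n}\qquad(g\in G,\ n\geq0).
\]
It contains $\mathfrak{a}_N$ by the first condition in (\ref{eq:V}). The next three sections are devoted to the following propositions.

\begin{prop}\label{prop:braid}
For every field $K$, the subspace $\mathfrak{k}_K$ is a Lie subalgebra of $\mathcal{T}_K$ of free length at most $p-1$.
\end{prop}

\begin{prop}\label{prop:decomposition}
For $\psi\in\mathfrak{s}(G)$, we have
\begin{equation}
\psi^\sharp=(\res\psi)^\sharp+\sum_{j=1}^{p-1}\iota_j\bigl(r_j(\psi^\sharp)\bigr).\label{eq:decomposition}
\end{equation}
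\end{prop}

\begin{prop}\label{prop:distribution}
For $\psi\in\mathfrak{a}_{N,\mathbb{Z}}^+$, we have $\res\psi\in pL_{\mathbb{Z}}$.
\end{prop}

An element of $\mathfrak{a}_{N,\mathbb{Z}}^+$ may require denominators when it is written in terms of depth one elements. The point of (\ref{eq:decomposition}) is that it is linear in $\psi$ and has integer coefficients, so these denominators play no role.

\begin{proof}[Proof of Theorem \ref{thm:length} assuming Propositions \ref{prop:braid}, \ref{prop:decomposition}, and \ref{prop:distribution}]
The group $L_{\mathbb{Z}}/\mathfrak{a}_{N,\mathbb{Z}}^+$ is torsion-free. Hence $\psi\mapsto\psi^\sharp$ induces an injective homomorphism
\[
\mathfrak{a}_{N,\mathbb{Z}}^+\otimes\mathbb{F}_p\to\mathcal{T}_{\mathbb{F}_p}.
\]
Let $\psi\in\mathfrak{a}_{N,\mathbb{Z}}^+$. Then $r_j(\psi^\sharp)\in F_{j,\mathbb{Z}}$, and
\[
\psi^\sharp\equiv\sum_{j=1}^{p-1}\iota_j\bigl(r_j(\psi^\sharp)\bigr)\pmod{p\mathcal{T}_{\mathbb{Z}}}\qquad(\text{by Propositions \ref{prop:decomposition} and \ref{prop:distribution}}).
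\]
Thus the image lies in $\mathfrak{k}_{\mathbb{F}_p}$. The first assertion now follows from Proposition \ref{prop:braid} and fact (a).

For the second assertion, let $\mathfrak{s}_0(G)\subset\mathfrak{s}(G)$ be the subalgebra generated by $e_g+e_{-g}$ with $g\neq0$. It contains $\mathfrak{d}_N$, so it suffices to bound its free length. We use induction on $N$, starting from $\mathfrak{s}_0(0)=0$. The homomorphism $\res$ maps $\mathfrak{s}_0(G)$ onto $\mathfrak{s}_0(H)$. By Proposition \ref{prop:decomposition}, its kernel embeds in $\mathfrak{k}_{\mathbb{Q}}$. Take the inverse image of a chain for $\mathfrak{s}_0(H)$, and continue it by the elements of the kernel which lie in $\bigoplus_{j>i}\iota_j(F_{j,\mathbb{Q}})$, for $1\leq i\leq p-1$. These are ideals of $\mathfrak{s}_0(G)$ by (\ref{eq:decomposition}) and the inclusions (\ref{eq:normal1}) and (\ref{eq:normal2}) proved below. The $p-1$ new quotients are subalgebras of the $F_{j,\mathbb{Q}}$, and so are free. Since $H\cong\mathbb{Z}/(N/p)\mathbb{Z}$, the induction is complete.
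\end{proof}

\section{Proof of Proposition \ref{prop:braid}}

We compute brackets over $\mathbb{Q}$ by using power series in two variables $s$ and $t$. Put
\[
\widetilde{G}\coloneqq G\times(\mathbb{Z}s\oplus\mathbb{Z}t),\qquad\widetilde{H}\coloneqq H\times(\mathbb{Z}s\oplus\mathbb{Z}t),
\]
and regard $G$ as a subgroup of $\widetilde{G}$. The class of $(g,\lambda)\in\widetilde{G}$ is that of $g$. We put $\delta(a,b)=1$ if $a$ and $b$ have the same class, and $\delta(a,b)=0$ otherwise.

For $a=(g,\lambda)\in\widetilde{G}$ and $\Psi\in\mathcal{T}_{\mathbb{Q}}[[s,t]]$, put
\[
e_a\coloneqq\exp(\lambda\partial)e_g,\qquad\psi_a\coloneqq\exp(\lambda\partial)\psi_g.
\]
Since $\exp(\lambda\partial)$ is an automorphism commuting with $D_\Psi$, we have $D_\Psi(e_a)=[e_a,\psi_a]$ for all $a\in\widetilde{G}$. For $a,b,c\in\widetilde{G}$, define elements $\theta(a,b)$ and $\langle a;b,c\rangle$ of $\mathcal{T}_{\mathbb{Q}}[[s,t]]$ by
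\[
\theta(a,b)_g=\delta(g,a)\,e_{g+b-a},\qquad\langle a;b,c\rangle_g=\delta(g,a)\,[e_{g+b-a},e_{g+c-a}].
\]
These formulas remain valid for $g\in\widetilde{G}$. Both symbols are unchanged when all their arguments are translated by one element of $\widetilde{H}$. The three terms of (\ref{eq:bracket}) give
\begin{equation}
\begin{split}
\{\theta(a,b),\theta(c,d)\}={}&\delta(d,a)\langle c;d,d+b-a\rangle-\delta(b,c)\langle a;b,b+d-c\rangle\\
&+\delta(a,c)\langle a;b,a+d-c\rangle.
\end{split}\label{eq:theta}
\end{equation}
Put
\[
\tau(a,b)\coloneqq\theta(a,b)+\theta(b,a),\qquad\Delta(a,b,c)\coloneqq\langle a;b,c\rangle+\langle b;c,a\rangle+\langle c;a,b\rangle.
\]
By the definition of $\iota_j$, we have
\begin{equation}
\tau(j,b)=\iota_j(e_b)\qquad(b\in\widetilde{G}\text{ of class less than }j).\label{eq:tau}
\end{equation}

\begin{lem}\label{lem:braid}
If $a,b,c,d$ have distinct classes, then $\{\tau(a,b),\tau(c,d)\}=0$. If $a,b,c$ have distinct classes, then
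\[
\{\tau(a,b),\tau(a,c)\}=\Delta(a,b,c)=\{\tau(c,a),\tau(c,b)\}.
\]
\end{lem}

\begin{proof}
In the first case, every $\delta$ in (\ref{eq:theta}) vanishes. In the second case, (\ref{eq:theta}) gives
\begin{align*}
\{\theta(a,b),\theta(a,c)\}&=\langle a;b,c\rangle, & \{\theta(a,b),\theta(c,a)\}&=\langle c;a,b\rangle,\\
\{\theta(b,a),\theta(a,c)\}&=\langle b;c,a\rangle, & \{\theta(b,a),\theta(c,a)\}&=0.
\end{align*}
The sum is $\Delta(a,b,c)$, which is invariant under cyclic permutations.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:braid}]
We claim that
\begin{equation}
\{\iota_i(F_{i,R}),\iota_j(F_{j,R})\}\subset\iota_j(F_{j,R})\qquad(1\leq i\leq j\leq p-1).\label{eq:normal1}
\end{equation}
This is clear for $i=j$. Let $i<j$, and suppose first that $R=\mathbb{Q}$. The normalizer of a subalgebra is a subalgebra, and an element belongs to it as soon as its brackets with a set of generators lie in the subalgebra. By (\ref{eq:tau}), it is thus enough to show that
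\[
\{\tau(a,b),\tau(j,c)\}\in\iota_j(F_{j,\mathbb{Q}})[[s,t]]
\]
whenever $a,b,c$ have classes less than $j$ and the classes of $a$ and $b$ differ.

If the class of $c$ differs from both, the bracket is zero by Lemma \ref{lem:braid}. Otherwise, we may exchange $a$ and $b$ and translate them by an element of $\widetilde{H}$ so that $a=c$. Then
\begin{align*}
\{\tau(a,b),\tau(a,j)\}&=\{\tau(j,a),\tau(j,b)\}\qquad(\text{by Lemma \ref{lem:braid}})\\
&=\iota_j([e_a,e_b])\qquad(\text{by (\ref{eq:tau})}).
\end{align*}
This proves (\ref{eq:normal1}) over $\mathbb{Q}$. By Lemma \ref{lem:split}, it can be written as the identity
\[
\{\iota_i(u),\iota_j(v)\}=\iota_j\bigl(r_j\{\iota_i(u),\iota_j(v)\}\bigr).
\]
Both sides are bilinear and defined over $\mathbb{Z}$, so the identity holds over every $R$.

It follows that $\mathfrak{k}_K$ is a subalgebra and that the subspaces $\bigoplus_{j>i}\iota_j(F_{j,K})$, for $0\leq i\leq p-1$, are ideals of it. By Lemma \ref{lem:split}, the successive quotients are isomorphic to the free Lie algebras $F_{1,K},\dots,F_{p-1,K}$.
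\end{proof}

\section{Proof of Proposition \ref{prop:decomposition}}

We keep the notation of the previous section. For $\gamma\in\widetilde{G}$, we have
\begin{equation}
e_\gamma^\sharp=\sum_{i=0}^{p-1}\theta(i,i+\gamma),\qquad(e_\gamma+e_{-\gamma})^\sharp=\sum_{i=0}^{p-1}\tau(i,i+\gamma).\label{eq:sharp}
\end{equation}
For $\gamma=(g,s)$, the coefficient of $s^n/n!$ in $e_\gamma+e_{-\gamma}$ is the generator $e_{g,n}+(-1)^ne_{-g,n}$ of $\mathfrak{s}(G)$.

\begin{lem}\label{lem:inner}
If $\gamma\in\widetilde{H}$ and $a,b$ have distinct classes, then
\[
\{(e_\gamma+e_{-\gamma})^\sharp,\tau(a,b)\}=\sum_{\alpha=\pm\gamma}\{\tau(a,b),\tau(a,b+\alpha)\},
\]
where the sum always has two terms.
\end{lem}

\begin{proof}
Let $\alpha\in\widetilde{H}$. By (\ref{eq:theta}), we have
\begin{align*}
\{\theta(a,b),\theta(a,b+\alpha)\}&=\langle a;b,b+\alpha\rangle,\\
\{\theta(a,b),\theta(b+\alpha,a)\}&=\langle b+\alpha;a,b\rangle+\langle a;a-\alpha,b\rangle,\\
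\{\theta(b,a),\theta(a,b+\alpha)\}&=\langle a-\alpha;b,a\rangle+\langle b;b+\alpha,a\rangle,\\
\{\theta(b,a),\theta(b+\alpha,a)\}&=\langle b;a,a-\alpha\rangle,
\end{align*}
where we used $\langle a;b+\alpha,a+\alpha\rangle=\langle a-\alpha;b,a\rangle$ in the third line. Thus
\begin{equation}
\{\tau(a,b),\tau(a,b+\alpha)\}=\Delta(a,b,b+\alpha)+\Delta(a,a-\alpha,b).\label{eq:two}
\end{equation}
On the other hand, (\ref{eq:theta}) and (\ref{eq:sharp}) give
\begin{align*}
\{e_\alpha^\sharp,\theta(a,b)\}&=\langle a;b,b+\alpha\rangle+\langle a-\alpha;b,a\rangle+\langle a;a+\alpha,b\rangle,\\
\{e_\alpha^\sharp,\theta(b,a)\}&=\langle b;a,a+\alpha\rangle+\langle b-\alpha;a,b\rangle+\langle b;b+\alpha,a\rangle.
\end{align*}
When we sum over $\alpha=\pm\gamma$, we may replace $-\alpha$ by $\alpha$ in the two middle terms. Hence
\[
\{(e_\gamma+e_{-\gamma})^\sharp,\tau(a,b)\}=\sum_{\alpha=\pm\gamma}\bigl(\Delta(a,b,b+\alpha)+\Delta(a,a+\alpha,b)\bigr).
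\]
This is the sum of (\ref{eq:two}) over $\alpha=\pm\gamma$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:decomposition}]
Let $\mathfrak{s}(H)\subset L_H$ be the subalgebra generated by $e_{h,n}+(-1)^ne_{-h,n}$ with $h\in H$. For $\gamma\in\widetilde{H}$ and $b\in\widetilde{G}$ of class less than $j$, Lemma \ref{lem:inner} and (\ref{eq:tau}) give
\[
\{(e_\gamma+e_{-\gamma})^\sharp,\iota_j(e_b)\}=\iota_j([e_b,e_{b+\gamma}+e_{b-\gamma}]).
\]
Taking $\gamma=(h,s)$ and $b=(g,t)$ and comparing coefficients, we obtain
\begin{equation}
\{\mathfrak{s}(H)^\sharp,\iota_j(F_{j,\mathbb{Q}})\}\subset\iota_j(F_{j,\mathbb{Q}}).\label{eq:normal2}
\end{equation}
By (\ref{eq:normal1}) and (\ref{eq:normal2}), the space $\mathfrak{b}\coloneqq\mathfrak{s}(H)^\sharp+\mathfrak{k}_{\mathbb{Q}}$ is a Lie subalgebra of $\mathcal{T}_{\mathbb{Q}}$.

Let us check that $\mathfrak{b}$ contains the coefficients of $(e_\gamma+e_{-\gamma})^\sharp$ for every $\gamma=(g,s)$. If $g\in H$, they lie in $\mathfrak{s}(H)^\sharp$. If $g\notin H$, then $i$ and $i+\gamma$ have distinct classes in each term of (\ref{eq:sharp}). Let $j$ be the larger one. After a translation by $\widetilde{H}$, the term has the form (\ref{eq:tau}), so its coefficients lie in $\mathfrak{k}_{\mathbb{Q}}$. Thus $\mathfrak{s}(G)^\sharp\subset\mathfrak{b}$.

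For $\psi\in\mathfrak{s}(G)$, we can therefore write
\[
\psi^\sharp=\chi^\sharp+\sum_{j=1}^{p-1}\iota_j(u_j)\qquad(\chi\in\mathfrak{s}(H),\ u_j\in F_{j,\mathbb{Q}}).
\]
By Lemma \ref{lem:split}, we have $\chi=r_0(\psi^\sharp)=\res\psi$ and $u_j=r_j(\psi^\sharp)$.
\end{proof}

\section{Proof of Proposition \ref{prop:distribution}}

Define a homomorphism of free Lie algebras $\pi:L\to L_H$ by
\[
\pi(e_{g,n})=p^ne_{pg,n}.
\]
Then $\pi\circ\partial=p\,\partial\circ\pi$ and $\pi\circ t_g=t_{pg}\circ\pi$. Hence, for $\psi\in L$,
\[
\pi(D_\psi(e_{g,n}))=p^n\partial^n[e_{pg},t_{pg}\pi(\psi)]=D_{\pi(\psi)}(\pi(e_{g,n})).
\]
Thus $\pi$, like $\res$, preserves the Ihara bracket.

The second condition in (\ref{eq:V}), with $d=p$, says that $\pi$ and $\res$ agree on $V_k$ for $k\geq2$, and agree modulo $\mathbb{Q}e_0$ on $V_1$. The element $e_0$ is central for the Ihara bracket, since $D_{e_0}=0$ and $D_\chi(e_0)=[e_0,\chi]$. It follows that $\pi$ and $\res$ agree on every bracket of two or more generators of $\mathfrak{a}_N$. In particular, they agree on $\mathfrak{a}_N^+$.

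Now let $\psi\in\mathfrak{a}_{N,\mathbb{Z}}^+$. We may assume that $\psi$ is homogeneous of weight $k$ and depth $d$, where $k>d$. Then
\[
\res\psi=\pi(\psi)\in p^{k-d}L_{\mathbb{Z}}\subset pL_{\mathbb{Z}}.
\]
This proves Proposition \ref{prop:distribution}, the last of the propositions in Section \ref{sec:overview}. Theorem \ref{thm:length}, Theorem \ref{thm:main}, and Corollary \ref{cor:homology} follow.

\end{document}
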